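\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pD}{\partial D}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\za}{\zeta_\alpha}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\kk}{\mathsf{k}}

\title{Sharp convergence rates for a collisionless gas\\ in a Lipschitz vessel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a collisionless gas with Maxwell boundary condition and variable wall temperature in a bounded Lipschitz domain of $\RR^n$, $n\ge2$. We prove that data with zero mass and $n+1$ inverse velocity moments decay in $L^1$ at the rate $t^{-n-1}$, and that bounded data relax to equilibrium at the rate $t^{-n}$. This removes the logarithmic losses and the smoothness assumptions from results of Bernou, Bernou--Fournier and Jin--Kim. Both rates are exact: we compute the limits of the rescaled norms. The constants are constructive, and depend on the domain only through its diameter and Lipschitz character. We also give a necessary and sufficient condition on the accommodation coefficient for the sharp estimate to hold.
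\end{abstract}

\section*{Introduction}

\paragraph{Model.} Let $D\subset\RR^n$, $n\ge2$, be a bounded connected open set with Lipschitz boundary, and let $G=D\times\RR^n$. We denote by $\zeta$ the surface measure on $\pD$ and by $n_x$ the inward unit normal, which exists $\zeta$-almost everywhere. The density of the gas solves
\begin{equation}\label{Pb}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla_xf=0 &&\text{in } G,\\
&f(t,x,v)=\alpha(x)M(x,|v|)\,j(t,x)+(1-\alpha(x))f(t,x,\eta_xv) &&\text{for } x\in\pD,\ v\cdot n_x>0,
\end{aligned}\right.
\end{equation}
where $\eta_xv=v-2(v\cdot n_x)n_x$. The flux $j$ and the wall Maxwellian $M$ are
\[
j(t,x)=\int_{\{v\cdot n_x<0\}}f(t,x,v)|v\cdot n_x|\,dv,\qquad
M(x,r)=\frac{e^{-r^2/2\theta(x)}}{(2\pi)^{\frac{n-1}2}\theta(x)^{\frac{n+1}2}}.
\]
The accommodation coefficient $\alpha:\pD\to[0,1]$ and the temperature $\theta:\pD\to[\theta_-,\theta_+]\subset(0,\infty)$ are Borel functions, and the measure $\za=\alpha\zeta$ is not zero. We write $S_tf$ for the solution with initial datum $f\in L^1(G)$, and $\langle f\rangle=\int_Gf$.

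\paragraph{Physical motivations.} In a very rarefied gas, only the wall drives the system to equilibrium. A particle hitting it at $x$ is thermalized with probability $\alpha(x)$, and is specularly reflected otherwise. Relaxation is therefore limited by particles of speed $O(1/t)$. They carry a mass of order $t^{-n}$ at equilibrium, and they make up a fraction of order $t^{-n-1}$ of what the wall emits. One expects these two quantities to be the true rates.

\paragraph{Known results.} The rate $t^{-n}$ was observed numerically by Tsuji, Aoki and Golse \cite{TAG}. In a ball, Aoki and Golse \cite{AG} obtained a first polynomial bound. Kuo, Liu and Tsai \cite{KLT1,KLT2} then reached $t^{-n}$ for $\alpha\equiv1$ and $n\le3$; see \cite{Kuo} for the Maxwell condition. These proofs rely on the symmetry of the ball.

For $C^2$ domains, $n\in\{2,3\}$, continuous $\theta$ and $\inf\alpha>0$, Bernou \cite[Theorem 1]{B} proved
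\begin{equation}\label{Bernou}
\|S_tf\|_{L^1}\le C\,\frac{\ln(1+t)^{n+2}}{(1+t)^{n+1}}\,\|\omega_{n+1}f\|_{L^1}\qquad(\langle f\rangle=0,\ t\ge1),
\end{equation}
with a weight $\omega_{n+1}\asymp(1+|v|^{-1})^{n+1}\ln(e+|v|^{-1})^{-1.6}$. The resulting rate towards equilibrium is $t^{-n}(\ln t)^{n+1}$. At constant temperature, Bernou and Fournier \cite{BF} obtained $t^{-n}(\ln t)^2$ for bounded data in $C^2$ domains, for all $n\ge2$. In smooth strictly convex domains of $\RR^3$ with $\alpha\equiv\theta\equiv1$, Jin and Kim \cite{JK} obtained $t^{-4}(\ln t)^2$ in $L^1$ for weighted data of zero mass, and $t^{-3}(\ln t)^2$ for velocity moments, uniformly in $x$. Other reflection laws are studied in \cite{B2,LMK}. To our knowledge, the following questions have remained open in general domains.
\begin{enumerate}[i)]
\item Are the rates exactly $t^{-n-1}$ and $t^{-n}$?
\item Can the constants be made constructive? This is asked in \cite{B}, and answered there for the disk.
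\item Are the smoothness of $\pD$ and the lower bound on $\alpha$ needed?
\end{enumerate}

\paragraph{Hypotheses and main results.} Let $d$ be the diameter of $D$. Since $D$ is Lipschitz, there are $h\in(0,d]$, $\kappa\in(0,1)$ and, for each $z\in\pD$, a unit vector $e_z$ such that
\begin{equation}\label{Cone}
B(x+se_z,\kappa s)\subset D\qquad\text{for all } x\in\bar D\cap B(z,h),\quad 0<s\le h.
\end{equation}
All balls are open. In Theorems \ref{ThmMain}--\ref{ThmEq} we assume, as in \cite{B}, that
\begin{equation}\label{Alpha}
\alpha\ge c_0>0.
\end{equation}
Unless stated otherwise, $C,c>0$ denote constants which can be computed from $n,d,h,\kappa,\theta_\pm,c_0$.

\begin{thm}\label{ThmMain}
For all $f\in L^1(G)$ with $\langle f\rangle=0$ and all $t\ge0$,
\begin{equation}\label{Main}
\|S_tf\|_{L^1}\le C\int_G\min\Big\{1,\frac{1+|v|^{-1}}{1+t}\Big\}^{n+1}|f(x,v)|\,dx\,dv.
\end{equation}
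In particular, $\|S_tf\|_{L^1}\le C(1+t)^{-\nu}\|(1+|v|^{-1})^\nu f\|_{L^1}$ for every $\nu\in[0,n+1]$.
\end{thm}

The exact asymptotics involve the billiard in $D$. We always write $v=ru$ with $r=|v|$ and $u$ in the unit sphere $\Sp$. Consider the specular trajectory issued from $(x,u)$. Let $x_k$, $k\ge1$, be its successive impact points, $u_k$ its direction on arrival at $x_k$, and $L_k$ its length up to $x_k$. Set
\[
p_k=\alpha(x_k)\prod_{1\le i<k}(1-\alpha(x_i)),\qquad
\chi(x,u,s)=\prod_{k:L_k\le s}(1-\alpha(x_k))=1-\sum_{k:L_k\le s}p_k.
\]
Thus $p_k$ is the probability that the first thermalization occurs at the $k$-th impact. Let $b$ be the volume of the unit ball of $\RR^{n-1}$. For $x\in\pD$, $\mu_x(du)=b^{-1}(u\cdot n_x)_+\,du$ is a probability measure on $\Sp$. We use the shorthand
\[
\E_{x,u}[\varphi(X,U,L)]=\sum_{k\ge1}p_k\,\varphi(x_k,u_k,L_k),\qquad \E_x=\int_\Sp\E_{x,u}\,\mu_x(du).
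\]

\begin{thm}\label{ThmExact}
Assume that $\langle f\rangle=0$ and $(1+|v|^{-1})^{n+1}f\in L^1(G)$. Then the flux $j$ of $S_tf$ is integrable for $dt\,d\za$ and, with $H_\infty(y)=\frac b{n+1}M(y,0)\,\E_y[L^{n+1}]$,
\[
\lim_{t\to\infty}t^{n+1}\|S_tf\|_{L^1}=\int_0^\infty\!\!\int_{\pD}H_\infty|j|\,d\za\,dt+\Big|\int_0^\infty\!\!\int_{\pD}H_\infty\,j\,d\za\,dt\Big|.
\]
The limit is positive unless $j=0$ almost everywhere for $dt\,d\za$.
\end{thm}

Define $F(x,v)=\E_{x,-u}[M(X,r)]$ and $f_\infty=F/\langle F\rangle$. This is the steady state found by Sone \cite[Section 2.5]{Sone}. Let $S^0_t$ be the semigroup obtained by deleting the term $\alpha Mj$ from \eqref{Pb}. It is given explicitly by \eqref{DefS0} below.

\begin{thm}\label{ThmEq}
The function $f_\infty$ is the only steady state of mass $1$ in $L^1(G)$. Let $\langle f\rangle=1$, set $\tilde f=f-f_\infty$, and assume that $A=\|f\|_{L^1}+\|f\one_{\{|v|<1\}}\|_{L^\infty}$ is finite.
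\begin{enumerate}[(i)]
\item For all $t\ge0$,
\[
\|S_tf-f_\infty\|_{L^1}\le\frac{CA}{(1+t)^n},\qquad
\big\|S_tf-f_\infty-S^0_t\tilde f+\langle S^0_t\tilde f\rangle f_\infty\big\|_{L^1}\le\frac{CA}{(1+t)^{n+1}}.
\]
\item If $\tilde f_0(x,u)=\lim_{r\to0}\tilde f(x,ru)$ exists for almost every $(x,u)$, then
\[
\lim_{t\to\infty}t^n\|S_tf-f_\infty\|_{L^1}=\frac1n\int_{D\times\Sp}|\tilde f_0|\,\E_{x,u}[L^n]\,dx\,du+\frac1n\Big|\int_{D\times\Sp}\tilde f_0\,\E_{x,u}[L^n]\,dx\,du\Big|.
\]
\item If $|f(x,v)|\le w(r)\le A'(1+r)^{-\lambda}$ with $\lambda>n+1$, then for all $t\ge0$, almost everywhere in $G$,
\[
|S_tf-f_\infty|\le C_\lambda A'\big((1+t)^{-n}+e^{-ctr}\big)e^{-r^2/2\theta_+}+Ce^{-ctr}w(r).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
With the weight of \eqref{Bernou}, Theorem \ref{ThmMain} replaces $\ln(1+t)^{n+2}$ by $\ln(e+t)^{1.6}$, and this is optimal for that weight. Indeed, if $B(x_0,2\varrho)\subset D$, every $f$ supported in $B(x_0,\varrho)\times\{\varrho/2t<|v|<\varrho/t\}$ satisfies $\|S_tf\|_{L^1}=\|f\|_{L^1}$.

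No weight gives a rate better than $t^{-n-1}$. Take $f_1\ge0$ nonzero, smooth and compactly supported in $D\times(\RR^n\setminus\{0\})$, and let $f(x,v)=f_1(x,v)-2^nf_1(x,2v)$. Then $\langle f\rangle=0$ and $\int_Gf\,\E_{x,u}[L]/r\ne0$. By \eqref{Renewal} and \eqref{Source} below, $j\not\equiv0$, so the limit in Theorem \ref{ThmExact} is positive.
\end{rmk}

\begin{rmk}
Suppose that $D$ is convex, $\alpha\equiv1$, $\theta\equiv\Theta$, and $f$ vanishes near $v=0$. Since $\frac1n\int_\Sp L_1^n\,du=|D|$, Theorem \ref{ThmEq}(ii) becomes
\[
\|S_tf-f_\infty\|_{L^1}\sim\frac{2|D|}{(2\pi\Theta)^{n/2}}\;t^{-n}.
\]
In general, integrating (iii) in $v$ gives the rate $t^{-n}$ uniformly in $x$. With a Gaussian $w$, this covers the exponential moments considered in \cite{JK}.
\end{rmk}

\paragraph{Vanishing accommodation.} Let $\|\cdot\|_p$ be the norm of $L^p(\za)$. For $\phi\in L^1(\za)$, let $\Pi\phi$ be the constant function equal to the $\za$-average of $\phi$, and let $P\phi(x)=\E_x[\phi(X)]$. Hypothesis \eqref{Alpha} serves only to check a geometric control condition and a Doeblin condition:
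\begin{enumerate}
\item[(G)] There are $\ell_0,\eta_0>0$ such that $\chi(x,u,\ell_0)\le1-\eta_0$ almost everywhere on $D\times\Sp$.
\item[(D)] There are $N_0\ge1$ and $\eta_1>0$ such that $\bar P=\frac1{N_0}\sum_{k=1}^{N_0}P^k$ satisfies $\|\bar P\phi\|_1\le(1-\eta_1)\|\phi\|_1$ whenever $\Pi\phi=0$.
\end{enumerate}
Conditions of type (G) are familiar for collisional equations, see \cite{HL,DHHM}. The last theorem shows that any uniform decay, however slow, implies the optimal one.

\begin{thm}\label{ThmIff}
Without assuming \eqref{Alpha}, the following are equivalent.
\begin{enumerate}[(a)]
\item Estimate \eqref{Main} holds for some constant $C$.
\item There are $T,\eta>0$ such that $\|S_Tf\|_{L^1}\le(1-\eta)\|f\|_{L^1}$ for all $f$ of zero mass supported in $\{1\le|v|\le2\}$.
\item Conditions {\rm(G)} and {\rm(D)} hold.
\end{enumerate}
In that case Theorems \ref{ThmExact} and \ref{ThmEq} also hold, with $\ell_0,\eta_0,N_0,\eta_1$ replacing $c_0$ in the constants. If $D$ is strictly convex, (a)--(c) are equivalent to {\rm(G)} alone. This last assertion fails for some convex domains.
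\end{thm}

\paragraph{Proof strategy.} We study the renewal equation satisfied by $j$, as Aoki and Golse \cite{AG} did in the ball. Here its kernel is operator-valued. We use the pointwise bound $t^{-n-2}$ on this kernel instead of its moments, which is how the logarithms are avoided. The splitting technique of Athreya--Ney and Nummelin \cite{AN,Num} reduces the equation to a scalar one. The latter is solved by a weighted Wiener lemma of a classical type, see \cite{CNW}. Operator renewal theory gives sharp polynomial rates in a similar spirit in ergodic theory \cite{Sarig,Gou}.

The geometric input is (D). For stochastic billiards, Doeblin conditions are due to Evans \cite{Evans} in $C^1$ domains, and to Comets, Popov, Sch\"utz and Vachkovskaia \cite{CPSV} in Lipschitz domains which are $C^1$ outside a closed null set. We give a quantitative proof in every Lipschitz domain.

\medskip\noindent\textbf{Plan of the paper.} Section \ref{SecSetting} constructs the semigroup and derives the renewal equation. Section \ref{SecTails} estimates the flight times, and Section \ref{SecDoeblin} establishes (D). The renewal equation is analysed in Section \ref{SecRenewal}. Theorems \ref{ThmMain}--\ref{ThmEq} are proved in Section \ref{SecProof}, and Theorem \ref{ThmIff} in Section \ref{SecVanishing}.

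\section{Setting and first properties}\label{SecSetting}

No lower bound on $\alpha$ is used in this section.

\subsection{The billiard and time reversal}

Let $\Sigma=\{(x,u)\in\pD\times\Sp:u\cdot n_x>0\}$, with the measure $\mu=\zeta(dx)\mu_x(du)$. The usual properties of the billiard remain true in a Lipschitz domain. Indeed, the projection of $\pD$ on $u^\perp$ has Jacobian $|u\cdot n_x|$. By the area formula, almost every line parallel to $u$ meets $\pD$ at finitely many points, all of which have a normal and are crossed transversally. Pairing entry and exit points, we obtain two facts:
\begin{itemize}
\item the chord reversal $(x,u)\mapsto(x_1,-u)$ preserves $\mu$;
\item the map $(y,u,s)\mapsto(y+su,u)$, $0<s<L_1(y,u)$, carries $b\,d\mu\,ds$ to $dx\,du$ on $D\times\Sp$.
\end{itemize}
Since $(x,u)\mapsto(x,-\eta_xu)$ also preserves $\mu$, the billiard map is defined almost everywhere, is invertible and preserves $\mu$. By Poincar\'e recurrence, $L_k\to\infty$ almost everywhere. Hence the unit speed billiard flow $\Phi_s$ is defined almost everywhere and preserves $dx\,du$.

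If $y\in\pD$ has a normal, \eqref{Cone} gives $e_y\cdot n_y\ge\kappa$. Every $u$ with $|u-e_y|<\kappa/2$ then satisfies $u\cdot n_y\ge\kappa/2$ and $L_1(y,u)\ge h$. Thus
\begin{equation}\label{Long}
\mu_y\{u:L_1(y,u)\ge h\}\ge c_1=c_1(n,\kappa)>0.
\end{equation}

\begin{lemma}
For all measurable $\varphi\ge0$,
\begin{align}
\int_{\pD}\E_x[\varphi(x,X,L)]\,d\za(x)&=\int_{\pD}\E_x[\varphi(X,x,L)]\,d\za(x),\label{Rev1}\\
\int_{D\times\Sp}\E_{x,u}[\varphi(X,-U,L)]\,dx\,du&=b\int_\Sigma\int_0^\infty\alpha(y)\chi(y,u,s)\varphi(y,u,s)\,ds\,d\mu(y,u).\label{Rev2}
\end{align}
\end{lemma}

\begin{proof}
Fix $k\ge1$. On $\Sigma$, the map $(x,u)\mapsto(x_k,-u_k)$ consists of $k-1$ billiard maps followed by a chord reversal, so it preserves $\mu$. It exchanges $x$ and $x_k$, and leaves $L_k$ and $\alpha(x)p_k$ unchanged.

On $D\times\Sp$, the map $(x,u)\mapsto(y,u',s)=(x_k,-u_k,L_k)$ is, up to null sets, a bijection onto $\{L_{k-1}(y,u')<s<L_k(y,u')\}$, where $L_0=0$. It carries $dx\,du$ to $b\,d\mu\,ds$, and $p_k(x,u)=\alpha(y)\chi(y,u',s)$. Both identities follow by summing over $k$.
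\end{proof}

By \eqref{Rev1}, $P$ is symmetric with respect to $\za$. We will often use that a positive symmetric operator $B$ has norm $\|B1\|_\infty$ on both $L^1(\za)$ and $L^\infty(\za)$. Here ``positive'' means positivity preserving, and inequalities between operators are understood in the same sense.

\subsection{The semigroup, positivity and mass conservation}

A \emph{solution} of \eqref{Pb} is a function which is constant along almost every characteristic, satisfies the initial and boundary conditions almost everywhere, and is such that the flux of its absolute value is integrable for $dt\,d\za$ on bounded time intervals. The solutions of \cite{B} belong to this class, by Step 3 of the proof of Lemma 2 there.

Let $f\in L^1(G)$, and let $\phi$ be a function on $\RR\times\pD$. For $(x,u)$ in $D\times\Sp$ or in $\Sigma$, set
\begin{align}
S^0_tf(x,-ru)&=\chi(x,u,tr)\,f(x',-ru'),\qquad (x',u')=\Phi_{tr}(x,u),\label{DefS0}\\
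\CE_t\phi(x,-ru)&=\E_{x,u}[M(X,r)\,\phi(t-L/r,X)].\label{DefE}
\end{align}
Functions given for $t\ge0$ are extended by zero to $t<0$, and $*$ denotes convolution in time. Let $j_0$ be the flux of $S^0_tf$. The function $g_y(r)=b\,r^nM(y,r)$ is a probability density on $(0,\infty)$, and we define
\[
Q(s)\phi(x)=\E_x\Big[g_X\Big(\frac Ls\Big)\frac L{s^2}\,\phi(X)\Big],\qquad
H(s,y)=\int_\Sp\int_0^\infty g_y(r)\chi(y,u,rs)\,dr\,\mu_y(du).
\]
Note that $\int_0^\infty Q(s)\,ds=P$.

\begin{prop}\label{PropWP}
Each $f\in L^1(G)$ is the initial datum of a unique solution. It is given by
\begin{equation}\label{Renewal}
S_tf=S^0_tf+\CE_tj,\qquad j=j_0+Q*j.
\end{equation}
The operators $S_t$ form a semigroup, preserve mass, and satisfy $S_t\ge S_t^0\ge0$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We apply \eqref{Rev2} for each $r$ and integrate against $r^{n-1}dr$. Since $\Phi_L(X,-U)=(x,-u)$, this gives
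\begin{align}
\int_0^\infty\!\!\int_{\pD}\varphi(t,y)j_0(t,y)\,d\za\,dt&=\int_Gf(x,v)\,\E_{x,u}[\varphi(L/r,X)]\,dx\,dv,\label{Source}\\
\langle\CE_t\phi\rangle&=\int_0^\infty\!\!\int_{\pD}H(s,y)\phi(t-s,y)\,d\za\,ds.\label{MassE}
\end{align}
In particular $j_0$ is integrable. The invariance of $dx\,du$ gives
\begin{equation}\label{MassS0}
\langle S^0_tf\rangle=\int_Gf(x,v)\chi(x,u,tr)\,dx\,dv=\langle f\rangle-\int_0^t\!\!\int_{\pD}j_0\,d\za\,ds.
\end{equation}

\textbf{Step 2.} Almost every backward trajectory has finitely many impacts in a finite time. Applying the boundary condition at each of them gives the first formula in \eqref{Renewal}, both in $G$ and on the boundary. Taking its flux and substituting $s=L/r$ gives the second one.

Let $\|\phi\|_*=\int_0^\infty e^{-t}\|\phi(t)\|_1dt$. By \eqref{Long}, $\E_y[\int g_y(r)e^{-L/r}dr]\le1-c_2$ for some $c_2>0$. Hence, by \eqref{Rev1},
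\begin{equation}\label{Contr}
\|Q*\phi\|_*\le(1-c_2)\|\phi\|_*.
\end{equation}
The same bound holds on every bounded time interval. So $j=\sum_{k\ge0}(Q*)^kj_0$ is the only locally integrable solution of the second equation in \eqref{Renewal}. This proves uniqueness.

Conversely, with this $j$, the function $S^0_tf+\CE_tj$ is constant along characteristics and has flux $j$. Separating the first impact in \eqref{DefS0} and \eqref{DefE} shows that it satisfies the boundary condition. This proves existence and $S_t\ge S^0_t\ge0$. The semigroup property follows from uniqueness.

\textbf{Step 3.} By \eqref{Rev1}, $\int_0^t\!\int Q(s)\phi\,d\za\,ds=\int(1-H(t,\cdot))\phi\,d\za$. Therefore \eqref{MassE} gives
\[
\langle\CE_tj\rangle=\int_0^t\!\!\int_{\pD}(j-Q*j)\,d\za\,ds=\int_0^t\!\!\int_{\pD}j_0\,d\za\,ds.
\]
Together with \eqref{MassS0}, this is the conservation of mass.
\end{proof}

\section{Tails of the flight times}\label{SecTails}

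Chords have length at most $d$, so \eqref{Alpha} implies (G) with $\ell_0=d$ and $\eta_0=c_0$. Assume (G). We have $\chi(x,u,s+s')=\chi(x,u,s)\chi(\Phi_s(x,u),s')$, and therefore
\begin{equation}\label{ExpTail}
\chi(x,u,s)\le Ce^{-cs}
\end{equation}
almost everywhere on $D\times\Sp$. Moving along the first chord gives the same bound on $\Sigma$. Thus $\sum_kp_k=1$, $P1=1$, $\chi(x,u,s)=\E_{x,u}[\one_{\{L>s\}}]$, and each moment $\E_{x,u}[L^m]$ is uniformly bounded.

\begin{lemma}\label{LemTails}
Assume {\rm(G)}, and let $f\in L^1(G)$.
\begin{enumerate}[(i)]
\item We have $\int_0^\infty\!\int j_0\,d\za\,dt=\langle f\rangle$ and $\int_t^\infty\|j_0(s)\|_1\,ds\le\|S^0_tf\|_{L^1}\le C\int_Ge^{-ctr}|f|$.
\item We have $H(s,y)\le C(1+s)^{-n-1}$, and $s^{n+1}H(s,y)\to H_\infty(y)$ as $s\to\infty$. In particular
\begin{equation}\label{BoundE}
\|\CE_t\phi\|_{L^1}\le C\int_0^\infty(1+s)^{-n-1}\|\phi(t-s)\|_1\,ds.
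\end{equation}
\item We have $Q(s)\le Cs^{-1}P$ and $Q(s)\le s^{-n-2}B$, where $B$ is a positive operator of norm at most $C$ on $L^1(\za)$ and $L^\infty(\za)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) follows from \eqref{Source} and \eqref{MassS0}, applied to $f$ and $|f|$, and from \eqref{ExpTail}. For (ii), write $H(s,y)=\E_y[\int_0^{L/s}g_y(r)dr]$. Then use $g_y(r)\le Cr^n$, dominated convergence and \eqref{MassE}. For (iii), use $g_y(r)\le C\min(r^{-1},r^n)$ and take $B\phi(x)=C\,\E_x[L^{n+1}\phi(X)]$, which is symmetric by \eqref{Rev1}.
\end{proof}

\section{Doeblin condition}\label{SecDoeblin}

For $m\in D$ and $\varrho>0$, we introduce the closed set of boundary points that see all of $B(m,\varrho)$:
\[
\CV(m,\varrho)=\{z\in\pD:\ B(z+\tau(m-z),\tau\varrho)\subset D\text{ for all }0<\tau\le1\}.
\]
We say that $y,z\in\pD$ are \emph{$\varrho$-linked} if both belong to $\CV(\frac{y+z}2,\varrho)$. The first lemma takes the place of the continuity of the normal.

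\begin{lemma}\label{LemSee}
Let $z\in\CV(m,\varrho)$ with $\varrho\le h$, and let $0<\delta\le h\varrho/(4d)$. Then
\[
\zeta\big(\CV(m,\kappa\varrho/4)\cap B(z,\delta)\big)\ge c(n)\,(\kappa\varrho^2\delta/d^2)^{n-1}.
\]
\end{lemma}

\begin{proof}
Set $e=e_z$, $m^*=m-\frac\varrho4e$ and $s=\delta\varrho/(6d)$. We show that the points near $z$ which are seen from $m^*$ see a whole ball around $m$.

\textbf{Step 1.} The ball $B^*=B(z-se,\kappa s)$ does not meet $\bar D$, since otherwise \eqref{Cone} would give $z\in D$. For $p\in B^*$, let $y$ be the first point of $\pD$ on the segment from $m^*$ to $p$. The point $p+\tau(m^*-p)$ lies within $2s+\tau\varrho/4$ of $z+\tau(m-z)$, so it belongs to $D$ when $4s/\varrho\le\tau\le1$. Hence $y$ corresponds to some $\tau<4s/\varrho$, and $|y-z|<2s+4sd/\varrho\le\delta$.

\textbf{Step 2.} We claim that $y\in\CV(m,\kappa\varrho/4)$. Let $p'\in B(m,\kappa\varrho/4)$, $0<\tau\le1$ and $\xi=y+\tau(p'-y)$. If $\tau\le h/(2d)$, the point $x=y+\tau(m^*-y)$ lies in $D\cap B(z,h)$, and by \eqref{Cone}
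\[
\xi=x+\tfrac{\tau\varrho}4e+\tau(p'-m)\in B\big(x+\tfrac{\tau\varrho}4e,\ \kappa\tfrac{\tau\varrho}4\big)\subset D.
\]
If $\tau>h/(2d)$, then $|\xi-z-\tau(m-z)|\le\delta+\tau\varrho/4<\tau\varrho$, so again $\xi\in D$.

\textbf{Step 3.} The map $y\mapsto(y-m^*)/|y-m^*|$ is $(2/\varrho)$-Lipschitz on $\pD$, because $B(m^*,\varrho/2)\subset D$. It sends the points of Step 1 onto the set of directions in which $B^*$ lies from $m^*$. This is a spherical cap of radius at least $\kappa s/(2d)$, and the bound follows.
\end{proof}

\begin{lemma}\label{LemLink}
Set $\varrho_1=\kappa^2h^2/(48d)$.
\begin{enumerate}[(i)]
\item For every $y\in\pD$ there is $z\in\pD$ such that $\CV(\frac{y+z}2,\varrho_1)$ contains both $z$ and $\pD\cap B(y,h\varrho_1/d)$.
\item If $\pD$ is the union of two nonempty sets $Y,Z$ at distance at least $\delta>0$, then some $y\in Y$ and $z\in Z$ are $\delta^2/(4d)$-linked.
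\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $e=e_y$, $\gamma=1-\kappa^2/2$ and $\mathcal C=\{\xi:\xi\cdot e>\gamma|\xi|\}$. By \eqref{Cone},
\begin{equation}\label{Cone2}
y'+\xi\in D\qquad\text{whenever } y'\in\pD\cap B(y,h),\quad \xi\in\mathcal C,\quad |\xi|\le h.
\end{equation}
Let $\sigma$ be the supremum of $(\xi\cdot e-\gamma|\xi|)/|\xi|^2$ over all $\xi\ne0$ with $y+\xi\notin D$. The choice $\xi=de$ gives $\sigma\ge\kappa^2/(2d)$. By \eqref{Cone2}, the supremum is attained at some $\xi_0$ with $|\xi_0|\ge h$. The function
\[
\Psi(\xi)=\xi\cdot e-\gamma|\xi|-\sigma|\xi|^2
\]
is concave and vanishes at $0$ and $\xi_0$, and $y+\{\Psi>0\}\subset D$. Moreover $\Psi(\xi_0/2)=\sigma|\xi_0|^2/4\ge6\varrho_1$. Since $\sigma|\xi_0|\le1-\gamma$, the function $\Psi$ is $3$-Lipschitz on $B(0,|\xi_0|)$. So $\Psi>0$ on $B(\xi_0/2,2\varrho_1)$. By concavity, $z=y+\xi_0$ lies on $\pD$, and $y,z\in\CV(m,2\varrho_1)$ with $m=\frac{y+z}2$.

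Now let $y'\in\pD\cap B(y,h\varrho_1/d)$ and $p\in B(m,\varrho_1)$. Then $p-y'\in B(\xi_0/2,2\varrho_1)\subset\mathcal C$. For $0<\tau\le h/d$, \eqref{Cone2} gives $y'+\tau(p-y')\in D$. For $h/d\le\tau\le1$, this point lies in $B(y+\tau(m-y),2\tau\varrho_1)\subset D$. Hence $y'\in\CV(m,\varrho_1)$.

(ii) The sets $Y,Z$ are compact. The function $\operatorname{dist}(\cdot,Y)-\operatorname{dist}(\cdot,Z)$ takes both signs on the connected set $D$, so it vanishes somewhere in $D$. This gives a ball contained in $D$, of radius $R\le d/2$, whose boundary contains some $y\in Y$ and $z\in Z$. The midpoint of $y$ and $z$ is at distance at least $\delta^2/(8R)$ from the boundary of this ball. We conclude by convexity of the ball.
\end{proof}

\begin{prop}\label{PropDoeblin}
Under \eqref{Alpha}, condition {\rm(D)} holds with $N_0,\eta_1$ computable from $n,d,h,\kappa,c_0$.
\end{prop}

\begin{proof}
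\textbf{Step 1.} Keep only the first impact in the definition of $P$. The area formula for $y\mapsto(y-x)/|y-x|$ gives, for $\phi\ge0$,
\begin{equation}\label{Kernel}
P\phi(x)\ge\int_{\pD}\kk(x,y)\phi(y)\,d\za(y),\qquad
\kk(x,y)=\frac{(n_x\cdot(y-x))(n_y\cdot(x-y))}{b\,|x-y|^{n+1}}\one_{\{]x,y[\subset D\}}.
\end{equation}
Let $\kk_l$ be the $l$-th iterate of the symmetric kernel $\kk\ge0$ with respect to $\zeta$. If $x\in\CV(m,\varrho)$ has a normal, then $n_x\cdot(m-x)\ge\varrho$. Consequently, for points having a normal,
\begin{equation}\label{KernelLow}
x,y\in\CV(m,\varrho)\ \text{ and }\ \big|\tfrac{x+y}2-m\big|\le\tfrac\varrho2\quad\Longrightarrow\quad\kk(x,y)\ge\frac{\varrho^2}{b\,d^{n+1}}.
\end{equation}

\textbf{Step 2.} Let $\delta_1=\kappa h\varrho_1/(8d)$ and $\Delta_y=\pD\cap B(y,\delta_1)$. Given $y\in\pD$, take $z$ from Lemma \ref{LemLink}(i) and set $W=\CV(\frac{y+z}2,\kappa\varrho_1/4)\cap B(z,\delta_1)$. Lemma \ref{LemSee} gives $\zeta(W)\ge c$, and \eqref{KernelLow} gives $\kk\ge c$ almost everywhere on $\Delta_y\times W$. Hence
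\begin{equation}\label{Local}
\kk_2\ge c\quad\text{almost everywhere on }\Delta_y\times\Delta_y.
\end{equation}
Lemma \ref{LemSee}, applied at $y$, also gives $\zeta(\pD\cap B(y,\delta_1/2))\ge c$.

\textbf{Step 3.} Choose a maximal family $y_1,\dots,y_I\in\pD$ with mutual distances at least $\delta_1/8$. Then $I\le(1+16d/\delta_1)^n$, and the balls $B_i=B(y_i,\delta_1/8)$ cover $\pD$. Set $\varrho_2=\delta_1^2/(64d)$. We join $i$ and $i'$ by an edge in either of the following cases.
\begin{itemize}
\item We have $|y_i-y_{i'}|\le\delta_1/2$. Then $\zeta(\Delta_{y_i}\cap\Delta_{y_{i'}})\ge c$ by Step 2.
\item Some boundary points $y\in B_i$ and $z\in B_{i'}$ are $\varrho_2$-linked. Apply Lemma \ref{LemSee} at $y$ and at $z$ with $\delta=\kappa h\varrho_2/(8d)$. Together with \eqref{KernelLow}, it gives $\int_{\Delta_{y_i}\times\Delta_{y_{i'}}}\kk\,d\zeta\,d\zeta\ge c$.
\end{itemize}
This graph is connected. Otherwise the balls $B_i$ would split $\pD$ into two nonempty sets at distance at least $\delta_1/4$ with no $\varrho_2$-linked pair between them, contrary to Lemma \ref{LemLink}(ii).

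Given $i,i'$, follow a simple path from $i$ to $i'$, using \eqref{Local} at each vertex and the above bounds along each edge. We obtain $\kk_l\ge c$ almost everywhere on $\Delta_{y_i}\times\Delta_{y_{i'}}$ for some $l\le3I$. Since $\alpha\ge c_0$ and $\za(\pD)\ge c$, it follows that $\bar P\ge\eta_1\Pi$ with $N_0=3I$ and a computable $\eta_1>0$. The positive symmetric operator $\bar P-\eta_1\Pi$ has norm $1-\eta_1$, which is (D).
\end{proof}

We end this section by adding the time variable.

\begin{lemma}\label{LemTime}
Assume {\rm(G)} and {\rm(D)}. There are computable $N\ge1$ and $\epsilon\in(0,1)$ such that
\[
\tilde Q(s):=\frac1N\sum_{k=1}^NQ^{*k}(s)\ge\epsilon\,\Pi\qquad\text{for }1\le s\le2.
\]
\end{lemma}

\begin{proof}
For $\Lambda>h$, consider the symmetric operators
\[
P'\phi(x)=\E_x[\phi(X)\one_{\{L\le\Lambda\}}],\qquad P''\phi(x)=\E_x[\phi(X)\one_{\{h\le L\le\Lambda\}}].
\]
In the operator norm of $L^1(\za)$, we have $\|\bar P^m-\Pi\|\le2(1-\eta_1)^m$ and $\|P-P'\|\le Ce^{-c\Lambda}$. Recalling \eqref{Long}, we choose first $m$ and then $\Lambda$ so that
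\[
P''1\ge\frac{c_1}2,\qquad\|\Gamma-\Pi\|\le\frac{c_1}{16},\qquad\text{where }\Gamma=\Big(\frac1{N_0}\sum_{k=1}^{N_0}P'^k\Big)^m.
\]
Let $\phi_1,\phi_2\ge0$ with $\Pi\phi_i=1$, and let $E_i=\{\Gamma\phi_i\ge1/2\}$. Markov's inequality gives $\Pi\one_{E_i^c}\le c_1/8$. By symmetry,
\[
\Pi(\phi_2\,\Gamma P''\Gamma\phi_1)\ge\tfrac14\,\Pi(\one_{E_2}P''\one_{E_1})\ge\tfrac14\big(\tfrac{c_1}2-\tfrac{c_1}4\big).
\]
Thus $\Gamma P''\Gamma\ge\frac{c_1}{16}\Pi$. The left-hand side is a convex combination of operators $P'^kP''P'^l$ with $k+l+1\le N:=2mN_0+1$.

The formula for $Q$ gives $\int_0^{1/(2N)}Q(s)ds\ge cP'$, and $Q(s)\ge cP''$ for $\frac12\le s\le2$. In the integral defining $Q^{*(k+l+1)}(s)$, restrict all times except the $(k+1)$-th to $(0,\frac1{2N})$. For $1\le s\le2$ we get $Q^{*(k+l+1)}(s)\ge c^{k+l+1}P'^kP''P'^l$, and the lemma follows.
\end{proof}

\section{Preliminary renewal results}\label{SecRenewal}

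We assume (G) and (D), and take $N,\epsilon$ from Lemma \ref{LemTime}. We first prove the scalar Wiener lemma that we need, in order to keep the constants constructive. The Dirac mass at $t=0$ is denoted by $\delta_0$.

\begin{lemma}\label{LemWiener}
Let $a$ be a probability density on $\RR_+$ with $\epsilon\one_{[1,2]}\le a\le C(1+t)^{-n-2}$. There is a function $w$ with $|w(t)|\le C(1+t)^{-n-1}$ such that, for locally integrable $\rho$ and $\rho_0$, the equation $\rho=\rho_0+a*\rho$ implies
\[
\rho=\beta+\beta',\qquad\text{where }\ \beta=(\delta_0+w)*I_0,\quad I_0(t)=\int_0^t\rho_0.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Set $\bar a(t)=\int_t^\infty a$ and $q=\bar a-a$, so that $|q|\le C(1+t)^{-n-1}$. Integrating the equation gives $I_0=\bar a*\rho$, hence $(\delta_0+q)*\rho=I_0+\rho_0$. It therefore suffices to find $w$ with the stated bound and $(\delta_0+w)*(\delta_0+q)=\delta_0$.

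For $\operatorname{Re}z\ge0$, the Laplace transforms satisfy
\[
1+\hat q(z)=(1+z)\,\hat{\bar a}(z)=\frac{1+z}z\,(1-\hat a(z)).
\]
We have $\hat{\bar a}(0)\ge\epsilon$, and $\int t\bar a\le C$ because $n\ge2$. Hence $|\hat{\bar a}(z)|\ge\epsilon-C|z|$. On the other hand,
\[
|\hat a(z)|\le1-\epsilon+\epsilon\,\Big|\frac{1-e^{-z}}z\Big|\le1-c\min(1,|z|^2).
\]
Since $|1+z|\ge\max(1,|z|)$, these two bounds give $|1+\hat q|\ge c$ on the half-plane.

\textbf{Step 2.} By the Paley--Wiener theorem, $-\hat q/(1+\hat q)$ is the Laplace transform of some $w$ with $\|w\|_{L^2}\le C\|q\|_{L^2}$. This $w$ satisfies $w+q+w*q=0$. From $\hat w'=-\hat q'/(1+\hat q)^2$ we get $\|tw\|_{L^2}\le C\|tq\|_{L^2}$. Hence $\|w\|_{L^1}\le C$, and then $\|w\|_{L^\infty}\le C$. The formula for $\hat w'$ also reads
\begin{equation}\label{Boot}
tw=-(\delta_0+2w+w*w)*(tq).
\end{equation}
If two integrable functions are $O((1+t)^{-l})$, so is their convolution. The function $tq$ is integrable and $O((1+t)^{-n})$. So if $|w|\le C(1+t)^{-l}$ for some $l\in\{0,\dots,n\}$, then \eqref{Boot} gives $|w|\le C(1+t)^{-l-1}$. We conclude by induction on $l$.
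\end{proof}

For $p\in\{1,\infty\}$, an integer $k\ge0$ and a function $\phi$ on $\RR_+\times\pD$, set
\[
[\phi]_p(k)=\|\phi\|_{L^p([k,k+1]\times\pD,\ dt\,d\za)}.
\]
Functions of $t$ alone are regarded as constant in $x$. Let $\varpi_m(k)=(1+k)^{-m}$. For the convolution of sequences, $\varpi_m*\varpi_l\le C\varpi_{\min(m,l)}$ when $m,l>1$. For a sequence $\xi\ge0$ we write $\xi^\sharp(k)=\sum_{l\ge k}\xi(l)$.

\begin{prop}\label{PropRenewal}
Let $j$ and $j_0$ be any locally integrable functions with $j=j_0+Q*j$. Then $j(t,x)=\beta(t)+e(t,x)$, where $\beta$ is locally absolutely continuous, $\beta(0)=0$, and for $p\in\{1,\infty\}$
\begin{equation}\label{Ren1}
[e]_p+[\beta']_p\le C\,\varpi_{n+1}*[j_0]_p.
\end{equation}
If moreover $j_0$ is integrable and $\int_0^\infty\Pi j_0\,dt=0$, then
\begin{equation}\label{Ren2}
[\beta]_p+[j]_p\le C\,\varpi_{n+1}*[j_0]_p^\sharp.
\end{equation}
\end{prop}

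\begin{proof}
We say that a linear operator $\mathcal A$ has \emph{order} $m>1$ if $[\mathcal A\phi]_p\le C\varpi_m*[\phi]_p$ for $p=1$ and $p=\infty$. This property is stable under sums and compositions. In this proof, operator norms are taken on either $L^1(\za)$ or $L^\infty(\za)$.

\textbf{Step 1.} Let $R(s)$ be positive operators and $\bar R=\int_0^\infty R(s)ds$. If $\|\bar R\|\le C$ and $\|R(s)\|\le Cs^{-n-2}$, then $R*$ has order $n+2$. Indeed, the contribution of the time interval $[l,l+1]$ to $[R*\phi]_p(k)$ is at most $\|\bar R\|\,[\phi]_p(l)$ by positivity. When $k-l\ge2$, it is also at most $C(k-l-1)^{-n-2}[\phi]_p(l)$. In particular $Q*$ has order $n+2$.

Suppose that $R(s)\le s^{-n-2}B$. Among $k$ times with sum $s$, one is at least $s/k$. Bounding the corresponding factor and integrating the others, we find
\begin{equation}\label{BigJump}
R^{*k}(s)\le\Big(\frac ks\Big)^{n+2}\sum_{i=1}^k\bar R^{\,i-1}B\,\bar R^{\,k-i}.
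\end{equation}

\textbf{Step 2.} Now take $R=\tilde Q-\epsilon\one_{[1,2]}\Pi$, which is positive by Lemma \ref{LemTime}. The operator $\bar R$ is symmetric and $\bar R1=1-\epsilon$, so $\|\bar R\|=1-\epsilon$. By Lemma \ref{LemTails}(iii) and \eqref{BigJump} applied to $Q$, we have $R(s)\le\tilde Q(s)\le s^{-n-2}B'$ with $\|B'\|\le C$. By \eqref{BigJump} again, $V=\sum_{k\ge1}R^{*k}$ satisfies
\[
\|\bar V\|\le\epsilon^{-1},\qquad\|V(s)\|\le Cs^{-n-2}\sum_{k\ge1}k^{n+3}(1-\epsilon)^{k-1}.
\]
Thus $V*$ has order $n+2$.

\textbf{Step 3.} We iterate the equation $k$ times and average over $1\le k\le N$. With $\rho=\Pi j$, this gives
\[
j=\mathcal Zj_0+R*j+\epsilon\one_{[1,2]}*\rho,\qquad\mathcal Z=\frac1N\sum_{k=1}^N\sum_{i=0}^{k-1}(Q*)^i.
\]
Inverting $\mathrm{Id}-R*$, we obtain
\begin{equation}\label{Split}
j=\mathcal Aj_0+\psi*\rho,\qquad\mathcal A=(\mathrm{Id}+V*)\mathcal Z,\qquad\psi=\epsilon\,(\mathrm{Id}+V*)\one_{[1,2]}.
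\end{equation}
The operator $\mathcal A$ has order $n+2$. The function $\psi(t,x)$ satisfies
\[
\epsilon\one_{[1,2]}\le\psi\le C(1+t)^{-n-2},\qquad\int_0^\infty\psi\,dt=\epsilon\sum_{k\ge0}\bar R^k1=1.
\]
Applying $\Pi$ to \eqref{Split} yields $\rho=\rho_0+a*\rho$, with $\rho_0=\Pi\mathcal Aj_0$ and $a=\Pi\psi$. By Lemma \ref{LemWiener}, $\rho=\beta+\beta'$ with $\beta'=(\delta_0+w)*\rho_0$. So $j_0\mapsto\beta'$ has order $n+1$.

Let $\bar\psi(t)=\int_t^\infty\psi\le C(1+t)^{-n-1}$. An integration by parts gives $\psi*\beta=\beta-\bar\psi*\beta'$. Hence
\[
e:=j-\beta=\mathcal Aj_0+(\psi-\bar\psi)*\beta',
\]
and \eqref{Ren1} follows.

\textbf{Step 4.} Under the additional assumption, $\int_0^\infty\rho_0=\frac{N+1}{2\epsilon}\int_0^\infty\Pi j_0=0$. So $I_0(t)=-\int_t^\infty\rho_0$. Since $\varpi_{n+2}^\sharp\le C\varpi_{n+1}$,
\[
[I_0]_p\le[\rho_0]_p^\sharp\le C(\varpi_{n+2}*[j_0]_p)^\sharp\le C\big(\varpi_{n+1}*[j_0]_p+[j_0]_p^\sharp\big)\le C\,\varpi_{n+1}*[j_0]_p^\sharp.
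\]
As $\beta=(\delta_0+w)*I_0$, this estimate and \eqref{Ren1} give \eqref{Ren2}.
\end{proof}

\section{Proof of Theorems \ref{ThmMain}, \ref{ThmExact} and \ref{ThmEq}}\label{SecProof}

In this section we use only (G) and (D). Both follow from \eqref{Alpha}, by Section \ref{SecTails} and Proposition \ref{PropDoeblin}.

Note that $F=\CE_t1$, where $1$ is the constant function on $\RR\times\pD$. The function $F$ is constant along chords, has flux $P1=1$, and satisfies the boundary condition. Hence $S_tf_\infty=f_\infty$. Since $\sum_kp_k=1$ and $|D|\ge c$, we also have $\langle F\rangle\ge c$ and $0\le f_\infty\le Ce^{-r^2/2\theta_+}$.

\subsection{Proof of Theorem \ref{ThmMain}}

Let $\mathcal N(k)=\|S^0_kf\|_{L^1}$. By Lemma \ref{LemTails}(i), $j_0$ has zero integral and $[j_0]_1^\sharp\le\mathcal N$. So \eqref{Ren2} gives
\begin{equation}\label{FluxBound}
[j]_1\le C\,\varpi_{n+1}*\mathcal N.
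\end{equation}
Let $k=\lfloor t\rfloor$. By \eqref{Renewal} and \eqref{BoundE},
\[
\|S_tf\|_{L^1}\le\mathcal N(k)+C(\varpi_{n+1}*[j]_1)(k)\le C(\varpi_{n+1}*\mathcal N)(k)\le C\int_G|f|\sum_{l=0}^k\frac{e^{-clr}}{(1+k-l)^{n+1}}.
\]
The last sum is at most $C$. Moreover $1+l\le(1+lr)(1+r^{-1})$, so $e^{-clr}\le C(1+r^{-1})^{n+1}\varpi_{n+1}(l)$. The sum is therefore also at most $C(1+r^{-1})^{n+1}\varpi_{n+1}(k)$. This proves \eqref{Main}.\qed

\subsection{Proof of Theorem \ref{ThmExact}}

Here the constants may depend on $f$. By dominated convergence, $\|S^0_tf\|_{L^1}=o(t^{-n-1})$. By \eqref{FluxBound}, $[j]_1\le C\varpi_{n+1}$, so $j$ is integrable. We fix $T\ge1$ and set $j^T=j\one_{[0,T]}$ and $W_t=\CE_tj^T$. The constants $C$ do not depend on $T$, and limits in $t$ are taken at fixed $T$.

\textbf{Step 1.} We show that the flux is almost constant near time $t$. The function $tj$ solves the renewal equation with source $tj_0+(sQ)*j$. By Lemma \ref{LemTails}(iii), $\|sQ(s)\|\le C(1+s)^{-n-1}$. The norm $[\,\cdot\,]_1(k)$ of this source is thus $o(k^{-n})$. By \eqref{Ren1},
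\[
tj=\beta+e,\qquad[\beta']_1(k)+[e]_1(k)=o(k^{-n}).
\]
Let $\gamma_t=\beta(t)/t$. Since $t(j(s)-\gamma_t)=(t-s)j(s)+\beta(s)-\beta(t)+e(s)$, we get
\begin{equation}\label{Flat}
\int_{t-T}^t\|j(s)-\gamma_t\|_1\,ds=o(t^{-n-1}).
\end{equation}
The case $T=1$ shows that $\|\gamma_t\|_1\le Ct^{-n-1}$ for large $t$.

Apply \eqref{BoundE} to $j-j^T-\gamma_t$, with $\gamma_t$ regarded as a constant on $\RR\times\pD$. The range $s\le T$ is controlled by \eqref{Flat}. The range $s>T$ contributes at most
\[
CT^{-n}\|\gamma_t\|_1+C\int_T^{t-T}(1+t-\tau)^{-n-1}\|j(\tau)\|_1\,d\tau\le CT^{-n}t^{-n-1}.
\]
Thus $\limsup_{t}t^{n+1}\|S_tf-W_t-\gamma_tF\|_{L^1}\le CT^{-n}$. Since $\langle S_tf\rangle=0$, it follows that
\begin{equation}\label{Profile}
\limsup_{t\to\infty}\ t^{n+1}\big\|S_tf-W_t+\langle W_t\rangle f_\infty\big\|_{L^1}\le CT^{-n}.
\end{equation}

\textbf{Step 2.} We show that cancellations in the sum \eqref{DefE} defining $W_t$ are negligible. If the terms of indices $k'<k$ are both nonzero, then
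\[
L_1(x_k,-u_k)=L_k-L_{k-1}\le L_k-L_{k'}\le Tr.
\]
Isolating the first nonzero term, we deduce that at the point $(x,-ru)$
\[
0\le\CE_t|j^T|-|W_t|\le2\,\E_{x,u}\big[M(X,r)\,|j^T|(t-L/r,X)\,\one_{\{L_1(X,-U)\le Tr\}}\big].
\]
We integrate over $G$, using \eqref{Rev2}, \eqref{ExpTail} and the substitution $r=\xi/t$. For $t\ge2T$ the result is at most
\[
\frac C{t^{n+1}}\int_0^T\!\!\int_\Sigma\alpha(y)|j(s,y)|\int_0^\infty\xi^ne^{-c\xi}\one_{\{L_1(y,u)\le T\xi/t\}}\,d\xi\,d\mu\,ds.
\]
This is $o(t^{-n-1})$ by dominated convergence. By \eqref{MassE} and Lemma \ref{LemTails}(ii), we conclude that
\begin{equation}\label{LimW}
t^{n+1}\|W_t\|_{L^1}\to\int_0^T\!\!\int_{\pD}H_\infty|j|\,d\za\,ds,\qquad
t^{n+1}\langle W_t\rangle\to\int_0^T\!\!\int_{\pD}H_\infty\,j\,d\za\,ds.
\end{equation}

\textbf{Step 3.} The same computation, with the indicator of $\{\xi>t^{1/2}\}$, shows that $|W_t|$ has mass $o(t^{-n-1})$ on $\{r>t^{-1/2}\}$. The mass of $f_\infty$ on $\{r\le t^{-1/2}\}$ tends to $0$. Therefore
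\[
\big\|W_t-\langle W_t\rangle f_\infty\big\|_{L^1}=\|W_t\|_{L^1}+|\langle W_t\rangle|+o(t^{-n-1}).
\]
We combine this with \eqref{Profile} and \eqref{LimW}, and let $T\to\infty$. The last assertion of the theorem holds because $H_\infty>0$.\qed

\subsection{Proof of Theorem \ref{ThmEq}}

By \eqref{Main} and dominated convergence, every solution of zero mass tends to $0$ in $L^1$. This gives the uniqueness of $f_\infty$. Below, $j$ and $j_0$ are associated with $\tilde f$, and $j=\beta+e$ as in Proposition \ref{PropRenewal}.

\textbf{Step 1: proof of (i).} Note that $A\ge1$. We use \eqref{Source}, treating $r\ge1$ and $r<1$ separately. For $k\ge1$,
\[
[j_0]_1(k)\le\int_G|\tilde f|\,\E_{x,u}[\one_{\{k\le L/r\le k+1\}}]\le CAe^{-ck}+CA\big(k^{-n}-(k+1)^{-n}\big).
\]
Thus $[j_0]_1\le CA\varpi_{n+1}$. Proposition \ref{PropRenewal} gives $[e]_1+[\beta']_1\le CA\varpi_{n+1}$ and $[\beta]_1\le CA\varpi_n$. It follows that
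\[
\|\beta(t)\|_1\le\frac{CA}{(1+t)^n},\qquad\|\beta(t-s)-\beta(t)\|_1\le\frac{CA(1+s)}{(1+t)^{n+1}}\quad\text{for }0\le s\le t/2.
\]
We apply \eqref{BoundE} to $e$ and to $\beta-\beta(t)$, splitting the second integral at $s=t/2$. Since $n\ge2$,
\[
\|\CE_tj-\beta(t)F\|_{L^1}\le\frac{CA}{(1+t)^{n+1}}\Big(1+\int_0^\infty\frac{ds}{(1+s)^n}\Big)+\frac{CA}{(1+t)^{2n}}\le\frac{CA}{(1+t)^{n+1}}.
\]
By mass conservation, $\langle\CE_tj\rangle=-\langle S^0_t\tilde f\rangle$. We may therefore replace $\beta(t)F$ by $-\langle S^0_t\tilde f\rangle f_\infty$ in this bound, which gives the second estimate in (i). The first one follows, since $\|S^0_t\tilde f\|_{L^1}\le CA(1+t)^{-n}$ by Lemma \ref{LemTails}(i).

\textbf{Step 2: proof of (ii).} The mass of $|S^0_t\tilde f|$ on $\{r>t^{-1/2}\}$ is $O(e^{-c\sqrt t})$, and that of $f_\infty$ on the complement tends to $0$. Hence, by (i),
\[
\|S_tf-f_\infty\|_{L^1}=\|S^0_t\tilde f\|_{L^1}+|\langle S^0_t\tilde f\rangle|+o(t^{-n}).
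\]
By \eqref{MassS0}, \eqref{ExpTail} and dominated convergence,
\[
t^n\langle S^0_t\tilde f\rangle=\int_{D\times\Sp}\int_0^t\tilde f\Big(x,\frac stu\Big)\chi(x,u,s)s^{n-1}\,ds\,dx\,du+o(1)\longrightarrow\frac1n\int_{D\times\Sp}\tilde f_0\,\E_{x,u}[L^n]\,dx\,du.
\]
The same computation applies to $|\tilde f|$, which proves (ii).

\textbf{Step 3: proof of (iii).} Since $\langle f\rangle=1$, we have $A'\ge c$. By \eqref{DefS0} and \eqref{ExpTail},
\[
|S^0_t\tilde f|\le Ce^{-ctr}\big(w(r)+e^{-r^2/2\theta_+}\big),
\]
both in $G$ and on the boundary. As $\lambda>n+1$, this gives $|j_0|\le C_\lambda A'(1+t)^{-n-1}$. By \eqref{Ren2} with $p=\infty$, we get $|j|\le C_\lambda A'(1+t)^{-n}$. Splitting \eqref{DefE} according to whether $L\le tr/2$ or not, we find
\[
|\CE_tj|\le C_\lambda A'e^{-r^2/2\theta_+}\big((1+t)^{-n}+e^{-ctr}\big).
\]
Adding the two bounds completes the proof.\qed

\section{Free transport with vanishing accommodation coefficient}\label{SecVanishing}

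\begin{proof}[Proof of Theorem \ref{ThmIff}]
Section \ref{SecProof} shows that (c) implies (a), as well as Theorems \ref{ThmExact} and \ref{ThmEq}. Clearly (a) implies (b).

\textbf{Step 1: (b) implies (G).} Suppose that $E=\{(x,u):\chi(x,u,2T)>1-\eta/3\}$ has positive measure. Take a nonzero $f$ of zero mass supported in $\{(x,u)\in E,\ 1\le r\le2\}$. Since $S_T-S^0_T$ is positive and $S_T$ preserves mass,
\[
\|S_Tf\|_{L^1}\ge\|S^0_Tf\|_{L^1}-\langle(S_T-S^0_T)|f|\rangle=2\|S^0_Tf\|_{L^1}-\|f\|_{L^1}\ge\big(1-\tfrac{2\eta}3\big)\|f\|_{L^1}.
\]
This contradicts (b). So (G) holds with $\ell_0=2T$ and $\eta_0=\eta/3$.

\textbf{Step 2: (b) implies (D).} For $f\in L^1(G)$, set $\mathcal Jf=\int_0^\infty j_0\,dt$. The operator $\mathcal J$ is positive, and $\int\mathcal Jf\,d\za=\langle f\rangle$ by (G). Let $\phi_1,\phi_2\ge0$ with $\|\phi_i\|_1=1$, and define
\[
f_i(y+su,ru)=\frac{\alpha(y)\phi_i(y)}{b\,L_1(y,u)}\,r^{1-n}\one_{[1,2]}(r),\qquad(y,u)\in\Sigma,\quad0<s<L_1(y,u).
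\]
Then $\langle f_i\rangle=1$, and $\mathcal Jf_i=P\phi_i$ by \eqref{Source} and the symmetry of $P$.

Let $j=\sum_k(Q*)^kj_0$ be the flux associated with $f_i$. The flux associated with $S_Tf_i$ is $j(T+\cdot)$. By \eqref{Renewal}, its source is $\big(j_0+Q*(j\one_{[0,T]})\big)(T+\cdot)$. Using \eqref{Contr}, we obtain for every $N_0\ge2$
\[
\mathcal JS_Tf_i\le P\phi_i+P\int_0^Tj\,dt\le\sum_{k=1}^{N_0}P^k\phi_i+R_i,\qquad R_i\ge0,\quad\|R_i\|_1\le e^T\!\!\sum_{k\ge N_0-1}(1-c_2)^k.
\]
Choose $N_0$ so that the last bound is at most $\eta/4$. By (b), $f_*=\min(S_Tf_1,S_Tf_2)$ has mass at least $\eta$. Since
\[
\mathcal Jf_*\le N_0\min(\bar P\phi_1,\bar P\phi_2)+R_1+R_2,
\]
we get $\|\min(\bar P\phi_1,\bar P\phi_2)\|_1\ge\eta_1:=\eta/(2N_0)$. Hence $\|\bar P(\phi_1-\phi_2)\|_1\le2(1-\eta_1)$. Applying this to the normalized positive and negative parts of $\phi$ proves (D).

\textbf{Step 3: strictly convex domains.} Assume (G). Choose $\delta>0$ so that every ball of radius $\delta$ carries at most a quarter of the mass of $\za$. By strict convexity and compactness, there is $\varrho>0$ such that all $x,y\in\pD$ with $|x-y|\ge\delta$ are $\varrho$-linked. By \eqref{Kernel} and \eqref{KernelLow}, for $\phi\ge0$,
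\[
P\phi(x)\ge\frac{\varrho^2}{b\,d^{n+1}}\int_{\{|y-x|\ge\delta\}}\phi\,d\za.
\]
Hence $P^2$ dominates a positive multiple of $\Pi$, and (D) holds.

\textbf{Step 4: a convex counterexample.} Let $D$ be half of the unit ball, with $\alpha=1$ on the flat base and $\alpha=0$ on the hemisphere. Between two visits to the base, a trajectory stays in a half-disk centred at the origin. Its chords between consecutive impacts on the arc are shorter than the disjoint arcs they subtend. Its length is thus at most $\pi+4$, and (G) holds.

Consider a ray leaving the point $(\xi,0)$ of such a half-disk, with $0<\xi<1/3$, and hitting the arc at $(\cos\vartheta,\sin\vartheta)$. By the law of reflection, it next hits the base at $(\xi',0)$, where $1/\xi+1/\xi'=2\cos\vartheta$. So for base points with $|x|<1/3$, one step of $P$ changes $1/|x|$ by at most $2$.

Given $N_0$, take $R>4N_0+3$. Let $\phi_1,\phi_2$ be probability densities on the base, supported in $\{R<1/|x|<R+1\}$ and $\{2R<1/|x|<2R+1\}$ respectively. Then $\bar P\phi_1$ and $\bar P\phi_2$ have disjoint supports, so (D) fails.
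\end{proof}

\begin{thebibliography}{DHHM22}

\bibitem[AG11]{AG} K.~Aoki and F.~Golse. On the speed of approach to equilibrium for a collisionless gas. \emph{Kinet. Relat. Models} 4, 2011.

\bibitem[AN78]{AN} K.~B. Athreya and P.~Ney. A new approach to the limit theory of recurrent Markov chains. \emph{Trans. Amer. Math. Soc.} 245, 1978.

\bibitem[Ber20]{B} A.~Bernou. A semigroup approach to the convergence rate of a collisionless gas. \emph{Kinet. Relat. Models} 13, 2020. arXiv:1911.03228.

\bibitem[Ber22]{B2} A.~Bernou. Convergence towards the steady state of a collisionless gas with Cercignani--Lampis boundary condition. \emph{Comm. Partial Differential Equations} 47, 2022. arXiv:2106.06284.

\bibitem[BF22]{BF} A.~Bernou and N.~Fournier. A coupling approach for the convergence to equilibrium for a collisionless gas. \emph{Ann. Appl. Probab.} 32, 2022. arXiv:1910.02739.

\bibitem[CNW73]{CNW} J.~Chover, P.~Ney and S.~Wainger. Functions of probability measures. \emph{J. Analyse Math.} 26, 1973.

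\bibitem[CPSV09]{CPSV} F.~Comets, S.~Popov, G.~M. Sch\"utz and M.~Vachkovskaia. Billiards in a general domain with random reflections. \emph{Arch. Ration. Mech. Anal.} 191, 2009.

\bibitem[DHHM22]{DHHM} H.~Dietert, F.~H\'erau, H.~Hutridurga and C.~Mouhot. Quantitative geometric control in linear kinetic theory. arXiv:2209.09340.

\bibitem[Eva01]{Evans} S.~N. Evans. Stochastic billiards on general tables. \emph{Ann. Appl. Probab.} 11, 2001.

\bibitem[Gou04]{Gou} S.~Gou\"ezel. Sharp polynomial estimates for the decay of correlations. \emph{Israel J. Math.} 139, 2004.

\bibitem[HL15]{HL} D.~Han-Kwan and M.~L\'eautaud. Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium. \emph{Ann. PDE} 1, 2015.

\bibitem[JK22]{JK} J.~Jin and C.~Kim. Damping of kinetic transport equation with diffuse boundary condition. \emph{SIAM J. Math. Anal.} 54, 2022. arXiv:2011.11582.

\bibitem[KLT13]{KLT1} H.-W. Kuo, T.-P. Liu and L.-C. Tsai. Free molecular flow with boundary effect. \emph{Comm. Math. Phys.} 318, 2013.

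\bibitem[KLT14]{KLT2} H.-W. Kuo, T.-P. Liu and L.-C. Tsai. Equilibrating effects of boundary and collision in rarefied gases. \emph{Comm. Math. Phys.} 328, 2014.

\bibitem[Kuo15]{Kuo} H.-W. Kuo. Equilibrating effect of Maxwell-type boundary condition in highly rarefied gas. \emph{J. Stat. Phys.} 161, 2015.

\bibitem[LM22]{LMK} B.~Lods and M.~Mokhtar-Kharroubi. Convergence rate to equilibrium for collisionless transport equations with diffuse boundary operators: a new tauberian approach. \emph{J. Funct. Anal.} 283, 2022. arXiv:2104.06674.

\bibitem[Num78]{Num} E.~Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43, 1978.

\bibitem[Sar02]{Sarig} O.~Sarig. Subexponential decay of correlations. \emph{Invent. Math.} 150, 2002.

\bibitem[Son07]{Sone} Y.~Sone. \emph{Molecular Gas Dynamics: Theory, Techniques, and Applications}. Birkh\"auser, 2007.

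\bibitem[TAG10]{TAG} T.~Tsuji, K.~Aoki and F.~Golse. Relaxation of a free-molecular gas to equilibrium caused by interaction with vessel wall. \emph{J. Stat. Phys.} 140, 2010.

\end{thebibliography}

\end{document}
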